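\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Ques}[Thm]{Question}
\numberwithin{equation}{section}

\newcommand{\lct}{\operatorname{lct}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\msp}{\mathsf{p}}

\title[Alpha invariants without generality assumptions]{Alpha invariants of birationally rigid orbifold Fano threefolds without generality assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

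\begin{document}

\begin{abstract}
There are $21$ families of singular quasi-smooth Fano threefolds of index one and codimension two or three whose general member is birationally rigid. Kim, Okada and Won showed that a general member has alpha invariant at least one. We prove that the alpha invariant of every quasi-smooth member is computed by a divisor of the lowest degree, and we find all of its values on $20$ of the families. For $X_{12,14}\subset\mbP(2,3,4,5,6,7)$ the values are $2$, $19/10$ and $11/6$. It follows that all quasi-smooth members of the three Pfaffian families are K-stable.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\mbC$.

This article determines the global log canonical threshold, or alpha invariant,
\[
\lct(X)=\inf\{\,\lct(X,D)\mid D\ge 0,\ D\sim_{\mbQ}-K_X\,\}
\]
of certain Fano $3$-folds with terminal quotient singularities. Such a $3$-fold carries an orbifold K\"ahler--Einstein metric and is K-stable as soon as $\lct(X)>3/4$ \cite{DK,OS}.

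Consider quasi-smooth Fano $3$-folds of index one and of codimension $2$ or $3$ in a weighted projective space. Apart from the smooth complete intersections $X_{2,3}\subset\mbP^5$, the families with birationally rigid general member are $18$ families of complete intersections \cite{Ok1} and $3$ families of Pfaffian $3$-folds \cite{AO}. We refer to them as \emph{the $21$ families}. Extending work of Cheltsov \cite{Ch} on hypersurfaces, Kim, Okada and Won proved the following.

\begin{Thm}[\cite{KOW}]\label{thm:KOW}
A general member $X$ of any of the $21$ families satisfies $\lct(X)\ge1$. Equality holds except possibly in family No.~$60$, which consists of the $3$-folds $X_{12,14}\subset\mbP(2,3,4,5,6,7)$.
\end{Thm}

Later work removed the generality assumption from the application to K-stability in codimension $2$. Okada treated the birationally rigid families and Morita the others.

\begin{Thm}[\cite{Ok2,Mo}]
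Every well-formed quasi-smooth Fano $3$-fold weighted complete intersection of codimension $2$ and index one is K-stable.
\end{Thm}

This does not give the alpha invariants. The proof in \cite{Ok2} combines the lower bound $1/2$ at most points with estimates of local delta invariants at the rest. It is also noted there that the bound $\lct(X)\ge 1$ of \cite{KOW} holds for all quasi-smooth members of family No.~$60$. To our knowledge the exact value was not known for any member of that family.

Our main theorem has no generality assumption and gives exact values.

\begin{Thm}\label{mainthm}
Let $X$ be any quasi-smooth member of one of the $21$ families.
\begin{enumerate}
\item If $X$ is not in family No.~$60$, then $\lct(X,G)\ge 1/m$ for every prime divisor $G\in\left|-mK_X\right|$ with $m\ge2$. Hence
\[
\lct(X)=\min\{\,\lct(X,S)\mid S\in\left|-K_X\right|\,\}.
\]
\item If $X$ is in family No.~$60$, then $\lct(X,G)\ge 2/m$ for every prime divisor $G\in\left|-mK_X\right|$ with $m\ge3$. Hence $\lct(X)=2\lct(X,S)$, where $S$ is the only member of $\left|-2K_X\right|$.
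\item In family No.~$8$ we have $3/4\le\lct(X)\le1$. On each of the other families, $\lct$ takes exactly the following values, and a general member takes the largest.
\[
\begin{array}{l|l}
\text{Family}&\text{Values of }\lct(X)\\ \hline
\text{No.~}31&1,\ 7/8,\ 17/20\\
\text{No.~}47&1,\ 13/14\\
\text{No.~}60&2,\ 19/10,\ 11/6\\
\text{No.~}64&1,\ 33/38,\ 27/32\\
\text{Pfaffian of degree }1/20&1,\ 13/15\\
\text{the remaining $15$ families}&1
\end{array}
\]
\end{enumerate}
\end{Thm}

The proofs of Propositions \ref{prop:Hx}, \ref{prop:60H} and \ref{prop:PfH} show how to read off the value from the equations of $X$. In particular, Theorem \ref{thm:KOW} is false for some quasi-smooth members. The values are still larger than $3/4$, so we obtain the following.

\begin{Cor}
Every quasi-smooth Pfaffian Fano $3$-fold in the three families is K-stable and admits an orbifold K\"ahler--Einstein metric.
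\end{Cor}

A Fano variety $X$ is \emph{exceptional} if $(X,D)$ is klt for every effective $D\sim_{\mbQ}-K_X$. This is stronger than the weak exceptionality obtained in \cite{KOW}.

\begin{Cor}
Every quasi-smooth $X_{12,14}\subset\mbP(2,3,4,5,6,7)$ is exceptional.
\end{Cor}

The proof uses neither birational rigidity nor Sarkisov links. A prime divisor of large degree is intersected with one of its own polar divisors. This gives a substitute for the $4n^2$-inequality for mobile linear systems (see \cite{Co}). Differentiating a divisor to obtain a second one is a familiar device, used for example in \cite{EKL}. A prime divisor of small degree usually has isolated singularities, and for it we adapt the multiplier ideal argument of Zhuang \cite{Zh} to quotient points. The finite projections and isolating sets that we use come from \cite{CPR,KOW}.

We do not list the values on family No.~$8$. Like \cite{KOW}, we also do not treat $X_{2,3}$, whose degree is too large for our estimates.

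\begin{Ques}
Is the alpha invariant of every smooth $X_{2,3}\subset\mbP^5$ computed by a hyperplane section?
\end{Ques}

\section{Preliminaries}

We write $\lct_{\msp}(X,D)$ for the log canonical threshold at a point, and $\lct(f)$ for that of a function on a smooth germ $V$. The latter depends only on the scheme $(f=0)$. The following facts are standard (see \cite[Sections 7 and 8]{Kol}).
\begin{enumerate}
\item[(L1)] $\lct(f)\ge1/\mult(f)$, and $1/\lct$ is subadditive on effective divisors.
\item[(L2)] If $H\subset V$ is a smooth hypersurface not contained in an effective divisor $\Delta$, and $(H,\Delta|_H)$ is log canonical, then so is $(V,H+\Delta)$. In particular $\lct(f)\ge\lct(f|_H)$.
\item[(L3)] Give the coordinates positive weights $w_i$. Let $w(f)$ be the weighted order and $\ini(f)$ the initial form of $f$. Then $\lct(f)\ge\lct(\ini(f))$. If the divisor of $\ini(f)$ gives a log canonical pair off the origin, then $\lct(f)=\min\{1,\sum w_i/w(f)\}$.
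\item[(L4)] In three variables, $\lct(f)=1$ if the tangent cone is a cubic curve with only nodes. The same holds if $\ini(f)=x_3^2+\phi(x_1,x_2)$, where $\phi\neq0$ has weight at most $2(w_1+w_2)$ and no triple factor.
\end{enumerate}

\subsection{The $21$ families}

The complete intersections $X=(F_1=F_2=0)$, with $\deg F_j=d_j$, are listed in Table \ref{table:fam}. There $\frac1r$ stands for the type $\frac1r(1,1,r-1)$ and $\frac1r(a,r-a)$ for $\frac1r(1,a,r-a)$. The numbers $b_i$ are the weights that remain after $d_1/2$ and $d_2/2$ are deleted. The Pfaffian families are described in Section \ref{sec:Pf}.

\begin{table}[htb]
\caption{The families of codimension $2$}\label{table:fam}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{clll}
No.&$X_{d_1,d_2}\subset\mbP(a_0,\dots,a_5)$&$b_0,\dots,b_3$&Types of singular points\\ \hline
8&$X_{4,6}\subset\mbP(1,1,2,2,2,3)$&$1,1,2,2$&$\frac12$\\
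14&$X_{6,6}\subset\mbP(1,2,2,2,3,3)$&$1,2,2,2$&$\frac12$\\
20&$X_{6,8}\subset\mbP(1,2,2,3,3,4)$&$1,2,2,3$&$\frac12,\frac13$\\
24&$X_{6,10}\subset\mbP(1,2,2,3,4,5)$&$1,2,2,4$&$\frac12,\frac14$\\
31&$X_{8,10}\subset\mbP(1,2,3,4,4,5)$&$1,2,3,4$&$\frac12,\frac13,\frac14$\\
37&$X_{8,12}\subset\mbP(1,2,3,4,5,6)$&$1,2,3,5$&$\frac12,\frac13,\frac15$\\
45&$X_{10,12}\subset\mbP(1,2,4,5,5,6)$&$1,2,4,5$&$\frac12,\frac15$\\
47&$X_{10,12}\subset\mbP(1,3,4,4,5,6)$&$1,3,4,4$&$\frac12,\frac13,\frac14$\\
51&$X_{10,14}\subset\mbP(1,2,4,5,6,7)$&$1,2,4,6$&$\frac12,\frac14,\frac16$\\
59&$X_{12,14}\subset\mbP(1,4,4,5,6,7)$&$1,4,4,5$&$\frac12,\frac14,\frac15$\\
60&$X_{12,14}\subset\mbP(2,3,4,5,6,7)$&$2,3,4,5$&$\frac12,\frac13,\frac15(2,3)$\\
64&$X_{12,16}\subset\mbP(1,2,5,6,7,8)$&$1,2,5,7$&$\frac12,\frac15(2,3),\frac17$\\
71&$X_{14,16}\subset\mbP(1,4,5,6,7,8)$&$1,4,5,6$&$\frac12,\frac14,\frac15(2,3),\frac16$\\
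75&$X_{14,18}\subset\mbP(1,2,6,7,8,9)$&$1,2,6,8$&$\frac12,\frac13,\frac18$\\
76&$X_{12,20}\subset\mbP(1,4,5,6,7,10)$&$1,4,5,7$&$\frac12,\frac15,\frac17(3,4)$\\
78&$X_{16,18}\subset\mbP(1,4,6,7,8,9)$&$1,4,6,7$&$\frac12,\frac13,\frac14,\frac17$\\
84&$X_{18,30}\subset\mbP(1,6,8,9,10,15)$&$1,6,8,10$&$\frac12,\frac13,\frac15,\frac18$\\
85&$X_{24,30}\subset\mbP(1,8,9,10,12,15)$&$1,8,9,10$&$\frac12,\frac13,\frac14,\frac15(2,3),\frac19$
\end{tabular}
\end{table}

From now on $X$ is a quasi-smooth member of one of the $21$ families and $A=-K_X$. The coordinates, in order of increasing weight, are $x,y,z,s,t,u$ and possibly $v$. For a coordinate $w$, the corresponding vertex is $\msp_w$, and $H_w$ is the divisor $(w=0)$ on $X$. The notation $tz\in F$ means that the monomial $tz$ occurs in $F$.

The quasi-smooth members of a family form a smooth proper family of orbifolds over a connected base, so they all have the same types of singular points. Moreover, fixed loci of finite groups on the punctured affine cone are smooth. Hence the equations cut out the singular points as reduced points of their coordinate strata.

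We have $\Cl(X)=\mbZ A$ \cite[Section 2.1]{KOW}, so the coordinate ring $R$ of $X$ is factorial. Throughout, $G=(g=0)$ denotes a prime divisor, and $m$ is the degree of the prime element $g\in R$. By (L1),
\begin{equation}\label{eq:prime}
\lct(X)=\inf_G\ m\cdot\lct(X,G).
\end{equation}

The rest of this section sets up the methods, and Section \ref{sec:comp} contains the computations they need. Sections \ref{sec:ns} and \ref{sec:sing} deal with the complete intersections other than No.~$60$. For these, Theorem \ref{mainthm}(1) follows from Lemma \ref{lem:where} and Propositions \ref{prop:ns} and \ref{prop:sing}. Family No.~$60$ and the Pfaffian families are treated in Sections \ref{sec:60} and \ref{sec:Pf}. Part (3) follows from Propositions \ref{prop:Hx}, \ref{prop:60H}, \ref{prop:PfH} and the examples in Section \ref{sec:ex}.

\subsection{Multiplicities and isolating sets}

Let $\msp\in X$ be a point of index $r\ge1$. Setting equal to $1$ a coordinate that does not vanish at $\msp$ gives a smooth germ, the \emph{chart} at $\msp$, whose quotient by $\mbZ/r$ is the germ of $X$. Thresholds can be computed on the chart. \emph{All multiplicities at $\msp$ are taken on the chart.} A form of degree $k$ has weight $k$ modulo $r$, and the chart has local coordinates of weights $1,a,-a$. Thus a form that vanishes at $\msp$ has multiplicity at least $2$ unless $k\equiv1,\pm a\pmod r$.

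Define
\[
\rho_{\msp}=A^3\cdot\sup_C\frac{\mult_{\msp}C}{A\cdot C},
\]
where $C$ runs over the curves on $X$. If $G'\sim m'A$ is effective and does not contain $G$, then
\begin{equation}\label{eq:bez}
\mult_{\msp}G\cdot\mult_{\msp}G'\le\mult_{\msp}(G\cdot G')\le\rho_{\msp}\,mm'.
\end{equation}
Forms $f_i$ \emph{isolate} $\msp$ if it is an isolated point of their common zero locus on $X$. Every irreducible curve through $\msp$ then meets some $(f_i=0)$ properly. Hence (cf.\ \cite{CPR}, \cite[Section 2.1]{Ok2})
\begin{equation}\label{eq:isol}
\rho_{\msp}\le rA^3\cdot\max_i\frac{\deg f_i}{\mult_{\msp}f_i}.
\end{equation}

\subsection{Methods based on vanishing}

Let $D\sim_{\mbQ}\lambda A$ be effective. Let $\mcJ(D)(k)\subset\mcO_X(kA)$ be the sheaf of sections that lie, on each chart, in the multiplier ideal of $D$. Nadel vanishing takes the form
\begin{equation}\label{eq:nadel}
H^1(X,\mcJ(D)(k))=0\qquad\text{for }k+1>\lambda.
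\end{equation}
Indeed, take a Weil divisor $M\sim(k+1)A$ and a log resolution $\pi\colon Y\to X$ of $(X,D+M)$. A local section $h$ lies in $\mcJ(D)(k)$ exactly when $(X,D-\operatorname{div}h)$ is sub-klt. So the sheaf is $\pi_*\mcO_Y(K_Y+\lceil\pi^*(M-D)\rceil)$, and the Kawamata--Viehweg theorem applies.

\begin{Lem}\label{lem:where}
Suppose that $\lct(X,G)<\min\{1,2/m\}$. Then $\lct(X,G)=\lct_{\msp}(X,G)$ for a point $\msp$ that is singular on $X$ or lies outside $\Bs|A|$. Here $\Bs|A|=X$ if $|A|$ is empty.
\end{Lem}

\begin{proof}
Put $c=\lct(X,G)$, and let $W$ be a minimal log canonical center of $(X,cG)$. It is a point or a smooth curve, and we may assume that it avoids the singular points of $X$. Tie-breaking \cite{Ka1} gives $D\sim_{\mbQ}\lambda A$ with $\lambda<2$ such that $(X,D)$ is log canonical and $W$ is its only center. If $W$ is a curve, then $A\cdot W>\deg K_W$ by subadjunction \cite{Ka2}, and also $A\cdot W>0$. In both cases $H^0(W,A|_W)\ne0$. By \eqref{eq:nadel} these sections lift to $X$, so $W\not\subset\Bs|A|$.
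\end{proof}

The next lemma is a version of a result of Ishii \cite{Is}.

\begin{Lem}\label{lem:ishii}
Suppose that $X$ has codimension $2$ and $m<d_1$. If $G$ fails to be quasi-smooth along a curve $C$, then all partial derivatives of the polynomial $g$ vanish on $C$. In particular, if $g$ has a linear term, then $G$ is normal and is quasi-smooth outside a finite set.
\end{Lem}

\begin{proof}
On the punctured cone over $C$ we have $dg=\lambda_1dF_1+\lambda_2dF_2$. The $dF_j$ are independent at every point, so each $\lambda_j$ is regular and homogeneous of degree $m-d_j<0$. As $C$ is complete, $\lambda_j=0$. For the last assertion, note that all the weights are less than $d_1$.
\end{proof}

We now follow the idea of \cite[Theorem 1.6]{Zh}.

\begin{Lem}\label{lem:small}
Suppose that $X$ has codimension $2$ and that $G$ has at most an isolated singularity on the chart at $\msp$.
\begin{enumerate}
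\item If $m\ge2$, then $\lct_{\msp}(X,G)\ge1/m$.
\item If $X$ is in family No.~$60$, $m\ge4$ and $r\in\{2,5\}$, then $\lct_{\msp}(X,G)\ge2/m$.
\end{enumerate}
By \emph{Lemma \ref{lem:ishii}}, the hypothesis holds at every point if $g$ has a linear term.
\end{Lem}

\begin{proof}
Put $n=1$ in (1) and $n=2$ in (2), and suppose that $\lct_{\msp}(X,G)<n/m$. There is a divisorial valuation $\nu$ centered at the origin of the chart, with log discrepancy $a(\nu)$, such that $n\nu(g)>m\,a(\nu)$.

Let $J\subset\mcO$ be the multiplier ideal of $\frac{2n-\varepsilon}{m}G$ on the chart, for small $\varepsilon>0$. The coefficient is less than $1$, so $J$ has finite colength. By \eqref{eq:nadel}, $R_{2n-1}$ maps onto the part of $\mcO/J$ of weight $2n-1$.

Every $f\in J$ satisfies $\nu(f)>a(\nu)$. On the other hand, $\nu(x_1x_2x_3)\le a(\nu)$ for any local coordinates $x_1,x_2,x_3$. Hence $J$ contains no function of multiplicity at most $1$, and $x_1x_2x_3\notin J$. Choose the $x_i$ of weights $1,a,-a$.

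In (1), the functions $x_1$ and $x_1x_2x_3$ are independent modulo $J$, so $h^0(A)\ge2$. This leaves only family No.~$8$. There $r\le2$, and $x_1,x_2,x_3$ give $h^0(A)\ge3$, which is false.

In (2), use $x_1,x_2,x_3$ if $r=2$. If $r=5$, the weights are $1,2,3$, and we use $x_3$ and $x_1x_2$. Either way $h^0(3A)\ge2$, whereas $R_3=\mbC y$.
\end{proof}

\subsection{The method of polar divisors}

For a reduced plane curve germ $f$, let $\kappa(f)$ be the intersection number of $f$ with a general linear combination of its partial derivatives. Teissier's formula \cite[II.1.2]{Te} states that $\kappa(f)=\mu(f)+\mult(f)-1$, where $\mu$ is the Milnor number.

\begin{Lem}\label{lem:kappa}
If $\lct(f)<2/N$ for an integer $N\ge2$, then $\kappa(f)>N(N-1)$.
\end{Lem}

\begin{proof}
Put $n=N/2$. By Varchenko's theorem \cite[Theorem 6.40]{KSC}, $\lct(f)$ is the infimum of $(w_1+w_2)/w(f)$ over all local coordinates and weights. So we can choose coordinates and weights $0<w_1\le w_2$ with $d:=w(f)>n(w_1+w_2)$. Recall that any two germs satisfy $(h\cdot h')\ge w(h)w(h')/(w_1w_2)$.

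If $\mult(f)\ge N$, the claim follows from Teissier's formula and
\[
\mu(f)\ge\frac{(d-w_1)(d-w_2)}{w_1w_2}>\Bigl(n-1+n\frac{w_2}{w_1}\Bigr)\Bigl(n-1+n\frac{w_1}{w_2}\Bigr)\ge(N-1)^2 .
\]
If $\mult(f)\le N-1$, then $d\le(2n-1)w_2$, and so $(n-1)w_2>nw_1$. Therefore
\[
\kappa(f)\ge\frac{d(d-w_2)}{w_1w_2}>N(N-1)+\frac{n(w_2-w_1)((n-1)w_2-nw_1)}{w_1w_2}\ge N(N-1).\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:polar}
Let $f_1,f_2,f_3$ be forms that are algebraically independent modulo $g$, and put $e=\sum\deg f_i-1$. If $\lct_{\msp}(X,G)<2/N$ for an integer $N\ge2$, then
\[
N(N-1)<\rho_{\msp}\,m(m+e).
\]
\end{Prop}

\begin{proof}
The canonical module of $R$ is generated by a $4$-form $\Omega$ of degree $1$. Define $g'\in R$, of degree $m+e$, by
\[
dg\wedge df_1\wedge df_2\wedge df_3=g'\,\Omega .
\]
The assumption on the $f_i$ means that $g\nmid g'$. Put $G'=(g'=0)$. On the chart, $g'$ lies in the ideal $(g,\partial_1g,\partial_2g,\partial_3g)$, by Euler's relation.

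The limits at the origin of tangent planes of $G$ form a fiber of the Nash blowup of a surface, so they form a set of dimension at most one. Hence a general plane $H=(x_3=0)$ through the origin is not such a limit. The germ $f=g|_H$ is reduced, and $\lct(f)<2/N$ by (L2). Along each branch $\gamma$ of $(f=0)$, the tangent planes of $G$ tend to a plane other than $H$. This means that
\[
\ord_\gamma\partial_3g\ge\min\{\ord_\gamma\partial_1f,\ \ord_\gamma\partial_2f\},
\]
and so $\ord_\gamma g'$ satisfies the same bound. Summing over the branches gives
\[
\mult_{\msp}(G\cdot G')=(f\cdot g'|_H)\ge\kappa(f).
\]
Now apply Lemma \ref{lem:kappa} and \eqref{eq:bez}.
\end{proof}

We use this with $N=2m$ and with $N=m\ge2$:
\begin{align}
\lct_{\msp}(X,G)<1/m&\ \Longrightarrow\ 4m-2<\rho_{\msp}(m+e),\label{eq:P1}\\
\lct_{\msp}(X,G)<2/m&\ \Longrightarrow\ m-1<\rho_{\msp}(m+e).\label{eq:P2}
\end{align}
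To find the $f_i$, take a set of forms with no common zero on $X$. Then $R/(g)$ is finite over the subring they generate. So any subset that is independent modulo $g$ extends, within the set, to an independent triple.

\section{Various computations}\label{sec:comp}

In this section $X$ has codimension $2$, so that $A^3=4/(b_0b_1b_2b_3)$. We call $X$ \emph{special} if it is in family No.~$37$ and $s^2\notin F_1$.

\subsection{Bounds for $\rho_{\msp}$}

\begin{Lem}\label{lem:proj}
If $X$ is not special, then after a linear change there are coordinates of weights $b_0,\dots,b_3$, starting with $x$ and $y$, that have no common zero on $X$. If $X$ is special, then $x,y,z,s,t$ have no common zero on $X$.
\end{Lem}

\begin{proof}
In family No.~$14$, $X$ misses $\mbP(3,3)$ by Table \ref{table:fam}. In the other families $\msp_u\notin X$ by the same table, so $u^2\in F_2$. It remains to find a coordinate $w$ of weight $d_1/2$ with $w^2\in F_1$.

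In Nos.~$8$, $20$, $31$ and $45$, $F_1$ restricts to a nonzero quadratic form in the variables of this weight, since $X$ has isolated singularities. A linear change then gives $w$. In the remaining families $\msp_w\notin X$. This forces $w^2\in F_1$ unless $d_1/2$ divides $d_2$, which happens only in No.~$37$.
\end{proof}

The next lemma applies to the Pfaffian families as well.

\begin{Lem}\label{lem:rho}
Suppose that forms $x,x_1,x_2,x_3$ of degrees $1\le b_1\le b_2\le b_3$ have no common zero on $X$.
\begin{enumerate}
\item If $\msp\notin H_x$, then $\rho_{\msp}\le b_3A^3$.
\item If $\msp$ is singular, then $\rho_{\msp}\le b_2b_3A^3$. If moreover $r,b_1,b_2,b_3$ are even, then $\rho_{\msp}\le b_2b_3A^3/2$.
\end{enumerate}
\end{Lem}

\begin{proof}
In (1), suitable forms $x_j-\lambda_jx^{b_j}$ isolate $\msp$. In (2), choose $i$ with $x_i(\msp)\ne0$, so that $r\mid b_i$. For $j\ne i$, put $f_j=x_j$ if $x_j(\msp)=0$. Otherwise $r\mid b_j$, and we let $f_j$ be the binomial in $x_i,x_j$ of degree $\operatorname{lcm}(b_i,b_j)$ that vanishes at $\msp$. Then $x$ and the two forms $f_j$ isolate $\msp$, and $r\deg f_j\le b_ib_j$. In the even case $\mult_{\msp}f_j\ge2$. Now use \eqref{eq:isol}.
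\end{proof}

\begin{Prop}\label{prop:rho}
Suppose that $X$ is not in family No.~$8$ or $60$, and let $\msp$ be a singular point. Then $\rho_{\msp}\le1$, except possibly in the following cases.
\begin{enumerate}
\item[(a)] No.~$20$; No.~$31$ with $r=3,4$; No.~$45$ with $r=5$. Here $\rho_{\msp}\le2$.
\item[(b)] $X$ is special and $y(\msp)=0$.
\end{enumerate}
\end{Prop}

\begin{proof}
Lemma \ref{lem:rho}(2) gives $\rho_{\msp}\le4/b_1$ when $X$ is not special. This proves the bound in (a) and settles the families with $b_1\ge4$. The even case of that lemma settles Nos.~$14$, $24$, $51$, and No.~$75$ with $r\ne3$.

For the other points we apply \eqref{eq:isol} to isolating forms of the degrees below. A star marks a form of multiplicity at least $2$.
\[
\begin{array}{ccl|ccl|ccl}
\text{No.}&r&\text{degrees}&\text{No.}&r&\text{degrees}&\text{No.}&r&\text{degrees}\\ \hline
31&2&1,3,4^*&45&2&1,4,5&64&5&1,2,7^*\\
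37&2&1,3,4^*,6^*&47&2,4&1,3,4^*&64&7&1,2,5^*\\
37&3&1,2,5^*&47&3&1,4,4&75&3&1,2,8\\
37&5&1,2^*,3^*&64&2&1,5,7&&&
\end{array}
\]
With one exception, these forms cut out the image of $\msp$ in $\mbP(b_0,\dots,b_3)$. The exception is No.~$37$ with $r=2$. There $y(\msp)\ne0$, and we take $x$, $z$, $s-\lambda y^2$ and $u-\lambda'y^3$. They isolate $\msp$ because quasi-smoothness at $\msp_t$ gives $t^2y\in F_2$.

The stars follow from the weights modulo $r$, except at $\msp=\msp_z$ in Nos.~$37$ and $64$. In those families $tz\in F_1$, again by quasi-smoothness at $\msp_t$. So $t+\lambda yz$ has multiplicity at least $2$ at $\msp_z$ for some $\lambda$.
\end{proof}

\subsection{Singularities of anticanonical divisors}

The surface $H_x$ fails to be quasi-smooth at $\msp$ exactly when $dx$ lies in the span of the $dF_j(\msp)$. If $\deg x=1$, only the equations of degree congruent to $1$ modulo $r$ can contribute. Below, equations are written modulo $x$, and we omit nonzero coefficients in initial forms when they do not matter.

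\begin{Prop}\label{prop:Hx}
In family No.~$8$, $\lct(X,S)\ge3/4$ for all $S\in|A|$. In the other families of codimension $2$, apart from No.~$60$, $\lct(X,H_x)$ is one of the values in \emph{Theorem \ref{mainthm}(3)}. It equals $1$ if $H_x$ is quasi-smooth at the singular points of $X$.
\end{Prop}

\begin{proof}
In No.~$8$, $S$ is quasi-smooth at the singular points of $X$, and it has isolated singularities by Lemma \ref{lem:ishii}. By \eqref{eq:nadel} with $k=0$, the ideal $\mcJ((1-\varepsilon)S)$ contains the ideal $\mathfrak m$ of a smooth point. So every valuation $\nu$ centered at that point satisfies $\nu(S)\le a(\nu)+\nu(\mathfrak m)\le\frac43a(\nu)$ (cf.\ \cite{Zh}).

In the other families $\Bs|A|=H_x$. By Lemma \ref{lem:where} we need only consider singular points $\msp$ of $X$ at which $H_x$ is not quasi-smooth. Then some $d_j$ is congruent to $1$ modulo $r$. By Table \ref{table:fam}, this leaves Nos.~$31$, $47$, $78$ with $r=3$ and Nos.~$64$, $71$ with $r=5$. In the normal forms below, the monomials with a fixed coefficient are forced by quasi-smoothness and Table \ref{table:fam}.

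\emph{No.~$78$.} Here $us\in F_1$ and $u(\msp)\ne0$, so $H_x$ is quasi-smooth at $\msp$.

\emph{No.~$71$.} We have $\msp=\msp_z$ and $sz^2\notin F_2$. We may write
\[
F_1=t^2+us+yz^2+\alpha sy^2,\qquad F_2=u^2+s^2y+\beta tzy+\gamma y^4 .
\]
Set $z=1$ and eliminate $y$. For the weights $(1,2,3)$ on $(s,t,u)$, the initial form is $u^2-(s^2+\beta t)(t^2+us)$. Its discriminant in $u$ is $(s^2+\beta t)(s^4+\beta s^2t+4t^2)$, which has no triple factor. By (L4) the threshold is $1$.

\emph{No.~$64$.} We have $\msp=\msp_z$ and $sz^2\notin F_2$. Absorb the term $yz^2$ of $F_1$ into $tz$, remove $tzy^2$ from $F_2$ using $y^2F_1$, and complete the squares in $u$ and $s$. This gives
\begin{align*}
F_1&=tz+s^2+\alpha uy^2+\beta y^6,\\
F_2&=u^2+t^2y+\gamma_1s^2y^2+\gamma_2z^2y^3+\gamma_3sy^5+\gamma_4y^8 .
\end{align*}
Set $z=1$ and eliminate $t$. The $\gamma_i$ are not all zero, since otherwise $H_x$ would be singular along $u=t=0$, contrary to Lemma \ref{lem:ishii}. Now (L3) and (L4) give the following.
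\[
\begin{array}{l|l|l|c}
\text{first nonzero }\gamma_i&\text{weights of }u,y,s&\text{initial form}&\text{threshold}\\ \hline
\gamma_1\text{ or }\gamma_2&3,2,1&u^2+y(s^4+\gamma_1s^2y+\gamma_2y^2)&1\\
\gamma_3&19,6,8&u^2+ys^4+sy^5&33/38\\
\gamma_4&16,4,7&u^2+ys^4+y^8&27/32
\end{array}
\]

\emph{No.~$47$.} We may assume that $u=y^2$ at $\msp$ and that
\[
F_1=t^2+(u-y^2)\ell,\qquad F_2=u^2-y^4+c+ty\ell'.
\]
Here $\ell,\ell'$ are linear forms and $c$ is a cubic form in $z,s$. Quasi-smoothness at the points of index $4$ shows that $c$ has simple roots and that $\ell$ vanishes at none of them. Set $y=1$, $\psi=c+t\ell'$ and $t'=t-\ell\ell'/4$. Eliminating $u$ gives the equation
\[
t'^2-\tfrac1{16}\ell\,(8c+\ell\ell'^2)-\tfrac18\ell\psi^2+O(\ell\psi^3).
\]
By (L4) the threshold is $1$ unless $8c+\ell\ell'^2$ is a cube $\ell_0^3$. In that case $\ell_0\nmid\ell\ell'$, because $c$ has simple roots and is prime to $\ell$. Along $t'=\ell_0=0$ we have $\psi=\ell\ell'^2/8\neq0$. So for the weights $(7,4,2)$ on $(t',\ell_0,\ell)$ the initial form is $t'^2+\ell\ell_0^3+\ell^7$, and the threshold is $13/14$.

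\emph{No.~$31$.} We have $\msp=\msp_z$ and $sz^2,tz^2\notin F_2$. We may write
\[
F_1=st+\alpha uz+\beta yz^2+\gamma y^4,\qquad F_2=u^2+\delta y^2z^2+y\,q(s,t,y^2),
\]
where $q$ is a quadratic form with $s^2,t^2\in q$. Set $z=1$. If $\alpha=0$, then $\beta\ne0$. Eliminating $y$ gives an initial form $u^2+st\,q'(s,t)$ with $q'$ prime to $st$, so the threshold is $1$.

Otherwise we may take $\alpha=1$. Eliminating $u$ gives
\[
(st+\gamma y^4)^2+\eta y^2+y\,Q(s,t,y^2),
\]
where $\eta=\beta^2+\delta$ and $Q=q+2\beta(st+\gamma y^4)$. The form $Q_0=Q(s,t,0)$ is prime to $st$. If $\eta\ne0$, use the initial form $\eta y^2+yQ_0+s^2t^2$. Its discriminant is the product of the coprime quadrics $Q_0\pm2\sqrt\eta\,st$. If $\eta=0$ and $Q_0$ has rank $2$, the tangent cone $yQ_0$ is a triangle. In both cases the threshold is $1$ by (L4).

Finally let $\eta=0$ and let $Q_0$ have rank $1$. Write $Q=w^2+\lambda ty^2+\lambda'y^4$, where $y,t,w$ are local coordinates. By Lemma \ref{lem:ishii}, $(\lambda,\lambda')\ne(0,0)$. If $\lambda\ne0$, the weights $(2,2,3)$ on $(y,t,w)$ give the initial form $t^4+yw^2+ty^3$ and the threshold $7/8$. If $\lambda=0$, the weights $(4,5,8)$ give $t^4+yw^2+y^5$ and the threshold $17/20$.
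\end{proof}

\section{Nonsingular points}\label{sec:ns}

In this section and the next, $X$ has codimension $2$ and is not in family No.~$60$, and $m\ge2$.

\begin{Prop}\label{prop:ns}
If $\msp\notin\Bs|A|$, then $\lct_{\msp}(X,G)\ge1/m$.
\end{Prop}

\subsection{Families other than No.~$8$}

Here $\msp\notin H_x$. If $m=2$, then $g$ has a linear term and Lemma \ref{lem:small} applies. Let $m\ge3$.

If $X$ is not special, Lemmas \ref{lem:proj} and \ref{lem:rho} give $\rho_{\msp}\le4/(b_1b_2)\le1$. Taking $f_1=x$, we may assume that $e\le b_2+b_3$. Since $b_1\ge2$ and $b_3\le b_2+2$,
\[
\rho_{\msp}(3+e)\le\frac{2(2b_2+5)}{b_2}\le9 .
\]
If $X$ is special, the same reasoning with $x,y,z,s,t$ gives $\rho_{\msp}\le2/3$ and $e\le9$. In both cases $\rho_{\msp}(m+e)\le m+6<4m-2$, and the proposition follows from \eqref{eq:P1}.

\subsection{Family No.~$8$}

We treat the singular points at the same time.

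\begin{Lem}\label{lem:8}
In family No.~$8$, $\lct_{\msp}(X,G)\ge1/m$ if $\msp\notin\Bs|A|$ or if $\msp$ is singular.
\end{Lem}

\begin{proof}
A singular point is isolated by $x$, $y$ and a form of degree $2$, which has multiplicity at least $2$. Together with Lemma \ref{lem:rho}(1), this shows that $\rho_{\msp}\le2$ in both cases. As $m\ge2$, the forms $x,y$ are independent modulo $g$, so we can take $e=3$.

By \eqref{eq:P1} and Lemma \ref{lem:small}, we may assume that $m\le3$ and that $g$ has no linear term. Since $g$ is prime, $g=x\ell_1+y\ell_2+c(x,y)$, with $c$ cubic and $\ell_1,\ell_2$ linear in $z,s,t$.

If $\ell_1,\ell_2$ are independent, then $dg$ vanishes only on $x=y=\ell_1=\ell_2=0$. This set meets $X$ in finitely many points, so Lemmas \ref{lem:ishii} and \ref{lem:small} apply. Otherwise $g=xz+y^3$ in suitable coordinates. Then $dg$ vanishes only where $x=y=0$, and the same lemmas apply if $\msp\notin\Bs|A|$. At a singular point, $x,y,u$ are local coordinates, so $\mult_{\msp}G\le3=m$.
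\end{proof}

\section{Singular points}\label{sec:sing}

\begin{Prop}\label{prop:sing}
If $\msp$ is a singular point of $X$, then $\lct_{\msp}(X,G)\ge1/m$.
\end{Prop}

We have $\msp\in H_x$. If $\rho_{\msp}\le\mult_{\msp}H_x$, then \eqref{eq:bez} gives $\mult_{\msp}G\le m$, which is enough. In view of Lemma \ref{lem:8}, only cases (a) and (b) of Proposition \ref{prop:rho} remain. In case (a) we may assume that $H_x$ is quasi-smooth at $\msp$.

\subsection{Families No.~$20$, $31$ and $45$}

The weights are $(1,2,b,b+1,b+1,b+2)$ with $b=2,3,4$. After completing the square in $u$ and changing $s$ and $t$, we have
\[
F_1=st+uf+h,\qquad F_2=u^2+q(s,t)+h_1s+h_2t+h_3 .
\]
Here $f$, $h$, the $h_i$ and the coefficients of the quadratic form $q$ lie in $\mbC[x,y,z]$. By quasi-smoothness at $\msp_s$ and $\msp_t$, each of $q(1,0)$ and $q(0,1)$ contains a variable of weight $2$. So neither is a square in $K=\mbC(x,y,z)$.

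\begin{Lem}\label{lem:vert}
If $\lct_{\msp}(X,G)<1/m$, then $g$ is congruent modulo $x$ to a polynomial in $y,z$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:small}, $g$ has no linear term. Hence $x,y$ are independent modulo $g$, and we can take $e\le b+3$. Since $\rho_{\msp}\le2$, \eqref{eq:P1} gives $m\le e$. If $m\le b+2$, the claim holds for reasons of degree.

Let $m=b+3$. Then $g=g_0+g_1s+g_2t+g_3u$ with $g_i\in\mbC[x,y,z]$. Suppose that $g\ne g_0$. We show that $F_1=F_2=g=0$ has a solution $(s,t,u)$ over $\overline K$. Then $x,y,z$ are independent modulo $g$, so we can take $e=b+2<m$, which is a contradiction.

If $g_3\ne0$, eliminate $u$ using $g$. We get two conics, with quadratic parts $st$ and $(g_1s+g_2t)^2/g_3^2+q$. These parts are coprime, because $q(1,0)$ and $q(0,1)$ are not squares. So the conics meet in the affine plane.

If $g_3=0$ and $f\ne0$, eliminate $u$ using $F_1$. We need a zero of $(st+h)^2/f^2+q+h_1s+h_2t+h_3$ on the line $g=0$. If $g_1g_2\ne0$, the restriction to the line has degree $4$. If the line is $s=s_0$ with $s_0\in K$, the coefficient of $t^2$ is $s_0^2/f^2+q(0,1)\ne0$. The case $t=t_0$ is symmetric.

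If $g_3=f=0$, then $F_2=0$ can always be solved for $u$. Also $st+h$ has a zero on the line $g=0$ unless $g=g_1s$ or $g=g_2t$. Neither of these is prime.
\end{proof}

By (L1) and (L2), it now suffices to prove that $\lct_{\msp}(H_x,(\phi=0))\ge1/\deg\phi$ for every irreducible form $\phi\in\mbC[y,z]$ that vanishes at $\msp$.

Suppose that $r=b+1$, say $\msp=\msp_t$. Choose $y$ so that $q(0,1)\equiv y$ modulo $x$. Then $z,u$ are local coordinates on $H_x$, and $y$ has multiplicity $2$ there because $u^2\in F_2$. So every $\phi$ has multiplicity at most $2\le\deg\phi$.

Suppose that $X$ is in No.~$20$ and $r=2$. We may assume that $\phi=z$. Put $y=1$ and $u=u_0+u'$, where $u_0=u(\msp)$. The curve $x=z=0$ is given by
\[
st+\alpha u'=2u_0u'+u'^2+q_0(s,t)=0,
\]
where $q_0$ is a quadratic form and $(\alpha,u_0)\ne(0,0)$ by quasi-smoothness. Eliminating $u'$ gives either $st$, or $s^2t^2$ plus a quadratic form that may be zero. The threshold is at least $1/2$.

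Suppose that $X$ is in No.~$31$ and $\msp=\msp_z$. Then $\phi=y$, and the curve $x=y=0$ is $st+\alpha u=u^2+\ell(s,t)=0$. The linear form $\ell$ is nonzero because $H_x$ is quasi-smooth at $\msp$, so we may take $\ell=s+\lambda t$. Eliminating $s$ gives $\alpha u-\lambda t^2-tu^2$. This has multiplicity at most $2$ or equals $-tu^2$. The threshold is again at least $1/2$.

\subsection{Special members of family No.~$37$}

The surface $H_x$ is normal. It is quasi-smooth at the singular points of $X$, since no $d_j$ is congruent to $1$ modulo $r$. We have $s^3\in F_2$ because $\msp_s\notin X$. In suitable coordinates, $L=H_y|_{H_x}$ is therefore the curve $tz=u^2+s^3+z^4=0$. So $L=L_1+L_2$, where $z=0$ on $L_1$ and $t=0$ on $L_2$, and
\[
A\cdot L_1=\tfrac1{10},\qquad A\cdot L_2=\tfrac16 .
\]
The two curves meet at a point of index $2$, so $\iota:=L_1\cdot L_2\ge1/2$ on $H_x$.

Write $\Gamma=\frac1mG|_{H_x}=k_1L_1+k_2L_2+\Delta$, where $\Delta$ contains neither curve. The inequalities $\Delta\cdot L_i\ge0$ read
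\[
(k_2-k_1)\iota\le\tfrac1{10}(1-2k_1),\qquad(k_1-k_2)\iota\le\tfrac16(1-2k_2).
\]
Using the first if $k_2\ge k_1$ and the second otherwise, we get
\[
k_1\le\tfrac13(1+k_2),\qquad k_1,k_2\le\tfrac12 .
\]
Moreover $A\cdot\Delta=\frac2{15}-\frac{k_1}{10}-\frac{k_2}6$, and $\mult_{\msp}\Delta\cdot\mult_{\msp}L\le2r\,A\cdot\Delta$.

If $r=2$, both curves are smooth on the chart, and $\mult_{\msp}\Gamma\le k_1+k_2+2A\cdot\Delta\le1$. If $r=3$, only $L_2$ passes through $\msp$, and $\mult_{\msp}\Gamma\le k_2+6A\cdot\Delta\le4/5$. If $r=5$, only $L_1$ passes through $\msp$, and it has an ordinary cusp there. By (L1),
\[
\frac1{\lct_{\msp}(H_x,\Gamma)}\le\frac65k_1+5A\cdot\Delta=\frac23+\frac7{10}k_1-\frac56k_2\le\frac9{10}.
\]
In each case $(H_x,\Gamma)$ is log canonical at $\msp$. By (L2), Proposition \ref{prop:sing} is proved.

\section{Family No.~$60$}\label{sec:60}

Let $X=X_{12,14}\subset\mbP(2,3,4,5,6,7)$, so that $A^3=1/30$ and $H_x\sim2A$. Since $|A|$ is empty, Lemma \ref{lem:where} lets us work only at the singular points of $X$. After completing squares and rescaling, the equations modulo $x$ are
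\begin{equation}\label{eq:60}
\begin{split}
F_1&\equiv t^2-y^4+z^3+aus+csyz,\\
F_2&\equiv u^2+s^2z+sy(\beta t+\gamma y^2)+z^2(\alpha t+\delta y^2).
\end{split}
\end{equation}

\subsection{Divisors other than $H_x$}

\begin{Prop}
If $G\ne H_x$, then $\lct(X,G)\ge2/m$.
\end{Prop}

\begin{proof}
Suppose that $\lct_{\msp}(X,G)<2/m$ at a singular point $\msp$. Then $\mult_{\msp}G>m/2$. For $r=2,3,5$, Lemma \ref{lem:proj} gives isolating forms of degrees $(3,4,5)$, $(2,4,5)$ and $(2,3,4^*)$. Hence $\rho_{\msp}\le1/3$ if $r=2$, and $\rho_{\msp}\le1/2$ otherwise. If $r\ne2$, then \eqref{eq:bez} gives $\mult_{\msp}G\cdot\mult_{\msp}H_x\le m$, so $H_x$ is quasi-smooth at $\msp$.

\emph{The case $r=2$.} Taking $f_1=x$, we have $e\le10$, and \eqref{eq:P2} gives $m\le6$. As $y,s,u$ are local coordinates, $\mult_{\msp}G\le1$ if $m=3$ or $5$. So $m=4$ or $6$, and $g$ has no linear term by Lemma \ref{lem:small}(2). This leaves $g=y^2+\lambda xz+\lambda'x^3$. If $\lambda\ne0$, then $dg$ vanishes on $X$ only along the finite set $x=y=z=0$, and Lemmas \ref{lem:ishii} and \ref{lem:small}(2) give a contradiction. If $\lambda=0$, then $\mult_{\msp}G=2<m/2$, which is again a contradiction.

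\emph{The case $r=3$.} The curve $M=H_s|_{H_x}$ is given by
\[
t^2-y^4+z^3=u^2+z^2(\alpha t+\delta y^2)=0 .
\]
It satisfies $A\cdot M=1/3$ and $\mult_{\msp}M=2$. The involution $u\mapsto-u$ fixes $\msp$ and permutes the components of $M$ transitively. So each component $M_0$ has $\mult_{\msp}M_0=6A\cdot M_0$.

Write $\frac1mG|_{H_x}=\frac\theta5M+\Gamma$, with $\Gamma$ effective and $\theta\in[0,1]$ as large as possible. Some component $M_0$ is not contained in $\Gamma$. Hence
\[
\mult_{\msp}\Gamma\cdot\mult_{\msp}M_0\le3\,\Gamma\cdot M_0=3(1-\theta)A\cdot M_0 .
\]
Thus $\frac1m\mult_{\msp}G\le\frac25\theta+\frac12(1-\theta)\le\frac12$, a contradiction.

\emph{The case $r=5$.} Here $\msp=\msp_s$, and $a\ne0$ because $H_x$ is quasi-smooth at $\msp$. Filter polynomials by their ordinary degree in $s,t,u$. The top parts of $F_1$ and $F_2$ have the form
\[
t^2+aus+\lambda_1xs^2,\qquad u^2+s^2z+\beta yst+x(\lambda_2xs^2+\lambda_3t^2+\lambda_4us).
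\]
Together with $s$ they form a regular sequence. So the quotient $B$ of the polynomial ring by these two forms embeds in $B[1/s]=\mbC[x,y,t,s^{\pm1}]$.

For a nonzero form $h\in R$, let $j(h)$ be the least degree in $s,t,u$ of a representative. The top part of such a representative is nonzero in $B$. On the chart $s=1$, give $t,x,y,z,u$ the weights $1,2,3,4,2$. Then top parts become initial forms, and $t,x,y$ are local coordinates. For the weights $w=(1,2,3)$ on these coordinates we obtain
\[
w(h)=\deg h-5j(h).
\]
In particular $j$ is additive. It vanishes exactly on the forms in $\mbC[x,y,z]$.

The divisor $\frac2m(\ini(g)=0)$ has weight at most $2$, and by (L3) it is not log canonical. Write it as $\tau\cdot(t=0)+\Delta$, where $\Delta$ does not contain the plane $t=0$. The restriction of $\Delta$ to this plane has multiplicity at most $1$, since $x$ and $y$ have weight at least $2$. So $\tau>1$ by (L2). It follows that $t\mid\ini(g)$ and $m-5j(g)>m/2$.

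Suppose that $j(g)>0$. Then $m>10$. By additivity of $j$, $g$ divides no nonzero form in $x,y,z$, so we can take $e=8$. But then \eqref{eq:P2} gives $m<10$.

Hence $g=P(x,y,z)$. Adding a multiple of $x^2$ to $z$, we may assume that $t\mid\ini(z)$. Then $t\mid\ini(g)$ means that $P(x,y,0)=0$. So $G=H_z$, which contradicts Lemma \ref{lem:small}(2).
\end{proof}

Together with \eqref{eq:prime}, this proves Theorem \ref{mainthm}(2).

\subsection{The divisor $H_x$}

\begin{Prop}\label{prop:60H}
In the notation of \eqref{eq:60},
\[
\lct(X,H_x)=\begin{cases}
11/12&\text{if }a=c=0,\\
19/20&\text{if }c\gamma=-2,\ c^2\delta=2\text{ and }(\alpha,\beta)=\pm(\delta,\gamma),\\
1&\text{otherwise.}
\end{cases}
\]
\end{Prop}

\begin{proof}
At a point of index $2$ on $H_x$, eliminate $t$ using $F_1$. The quadratic part of $F_2$ has rank at least $2$, so the threshold is $1$.

At $\msp_s$ the surface is quasi-smooth unless $a=0$. If $a=0$, eliminate $z$ using $F_2$. When $c\ne0$, the weights $(3,2,2)$ on $(t,y,u)$ give the initial form $t^2-cyu^2$ and the threshold $1$. When $c=0$, the weights $(6,3,2)$ give $t^2-y^4-u^6$ and the threshold $11/12$.

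The points of index $3$ are $t=\pm y^2$, and $t\mapsto-t$ exchanges them. Consider the point $t=y=1$. Near it, $t=\sqrt{1-\phi}$ with $\phi=z^3+aus+csz$. If $\beta+\gamma\ne0$, then $H_x$ is quasi-smooth there. If $\beta+\gamma=0$ and $\alpha+\delta\ne0$, the quadratic part has rank $2$. So assume that both sums vanish. The equation becomes
\[
u^2+s^2z-(\beta s+\alpha z^2)\bigl(\tfrac12\phi+\tfrac18\phi^2+\cdots\bigr).
\]
If $\beta c\ne2$, the weights $(3,2,2)$ on $(u,s,z)$ give $u^2+s^2z$ and the threshold $1$.

Let $\beta c=2$. Then $a\ne0$, since otherwise the equation would lie in $(u,z)^2$, contrary to Lemma \ref{lem:ishii}. For the weights $(2,1,1)$ the initial form is
\[
u^2-\tfrac12\beta a\,us^2-\tfrac12(\beta+\alpha c)sz^3 .
\]
By (L4) the threshold is $1$ if $\beta+\alpha c\ne0$. If $\beta+\alpha c=0$, then $\alpha\ne0$. The weights $(10,5,4)$ then give $u^2+us^2+z^5$ and the threshold $19/20$. Collecting the conditions for both signs of $t$ gives the statement.
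\end{proof}

\section{Pfaffian Fano $3$-folds}\label{sec:Pf}

The three families are indexed by $k=6,5,4$. The $3$-fold $X$ is defined by the Pfaffians of a skew matrix whose entries are forms of the indicated degrees:
\[
M=\begin{pmatrix}
0&a_k&a_{k+1}&a_{k+2}&a_{k+3}\\
&0&b_{k+2}&b_{k+3}&b_{k+4}\\
&&0&c_{k+4}&c_{k+5}\\
&&&0&d_{k+6}\\
&&&&0
\end{pmatrix}.
\]
We write $F_j$ for the Pfaffian of degree $2k+3+j$, for $1\le j\le5$. Quasi-smoothness implies that $M$ vanishes nowhere on $X$. Where an entry is nonzero, $X$ is cut out by the three Pfaffians that contain it.
\[
\begin{array}{c|l|c|l}
k&\text{ambient space}&A^3&\text{types of singular points}\\ \hline
6&\mbP(1,5,6,7,8,9,10)&1/42&\frac12,\frac13,\frac15,\frac15(2,3),\frac17\\[2pt]
5&\mbP(1,5,5,6,7,8,9)&1/30&\frac15,\frac15(2,3),\frac16\\[2pt]
4&\mbP(1,4,5,5,6,7,8)&1/20&\frac12,\frac14,\frac15,\frac15(2,3)
\end{array}
\]
The points $\msp_t,\msp_u,\msp_v$ are not on $X$, so $t^2\in F_1$, $u^2\in F_3$ and $v^2\in F_5$. Thus each of $t,u,v$ occurs in both entries of its degree. As in \cite{KOW}, it follows that $x,y,z,s$ have no common zero on $X$.

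\begin{Prop}
If $m\ge2$, then $\lct(X,G)\ge1/m$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:where}, it is enough to consider singular points and points outside $H_x$. We have $m\ge4$, and we can take $e\le13$. Outside $H_x$, Lemma \ref{lem:rho}(1) gives $\rho_{\msp}\le1/4$, so the inequality in \eqref{eq:P1} fails.

At a singular point it suffices, by \eqref{eq:bez}, to show that $\rho_{\msp}\le1$. For $k=5,6$ this is Lemma \ref{lem:rho}(2). For $k=4$, there are isolating forms of degrees $(1,5,5)$ if $r=2,4$, and of degrees $(1,4,5^*)$ if $r=5$.
\end{proof}

\begin{Prop}\label{prop:PfH}
We have $\lct(X,H_x)=1$ for $k=5,6$, and $\lct(X,H_x)\in\{1,13/15\}$ for $k=4$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:where}, we need only consider a singular point $\msp$ of $X$ at which $H_x$ is not quasi-smooth. Let $W$ be the span of the $dF_j(\msp)$ with $\deg F_j\equiv1\pmod r$. Its dimension is the number of variables of weight $1$ modulo $r$, minus the number of local coordinates of that weight. So $\dim W\le1$ in all cases, and $W=0$ if $r\ge6$. Hence $r\le5$ and $W=\mbC\,dx$.

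\emph{The case $k=6$.} We have $z\in a_6$ and $z^2\in d_{12}$, since $\msp_z\notin X$. If $r=5$, then $W$ is spanned by $dF_1=c_{10}(\msp)\,da_6$, which is not a nonzero multiple of $dx$. If $r=3$, then $z(\msp)\ne0$ and $dF_1$ involves $dv$. If $r=2$, then $z(\msp)\ne0$, so $t(\msp)\ne0$ by $F_3=0$, and $dF_2$ involves $du$. So there is no such point.

\emph{The case $k=5$.} Here $r=5$, and $W$ is spanned by $dF_3=a_5(\msp)\,d(d_{11})$. So $a_5(\msp)\ne0$, and $d_{11}\equiv s\,\ell(y,z)$ modulo $x$ with $\ell(\msp)=0$. We have $s\in a_6$ because $M(\msp_s)\ne0$. After rescaling rows, columns and variables, we have modulo $x$
\[
a_6=s,\quad a_7=b_7=t,\quad a_8=b_8=u,\quad b_9=c_9=v .
\]
On the chart $a_5=1$, the equations of $H_x$ are
\[
v=su-t^2,\qquad c_{10}=sv-tu,\qquad s\ell-tv+u^2=0 .
\]
The binary form $c_{10}$ has a simple zero at $\msp$, so $\ell=\lambda c_{10}+O(c_{10}^2)$. For the weights $(1,2,3)$ on $(s,t,u)$, the initial form is $u^2-tv+\lambda s(sv-tu)$ with $v=su-t^2$. Its discriminant in $u$ is
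\[
-4t^3+(\lambda^2+6\lambda+1)t^2s^2-2\lambda(\lambda+1)ts^4+\lambda^2s^6 .
\]
A triple factor $t-\theta s^2$ would give
\[
12\theta=\lambda^2+6\lambda+1,\qquad6\theta^2=\lambda(\lambda+1),\qquad4\theta^3=\lambda^2 .
\]
Then $\lambda\ne0$, and the last two equations give $\theta=3\lambda/(2\lambda+2)$ and $27\lambda=2(\lambda+1)^3$. The first equation then forces $\lambda=1/8$, which does not satisfy the last relation. By (L4) the threshold is $1$.

\emph{The case $k=4$.} If $r=5$, then $W$ is spanned by $dF_5=d_{10}(\msp)\,db_6$. If $r=2$, then $t(\msp)\ne0$ and $dF_2$ involves $du$. Both are impossible, so $r=4$.

At the point of type $\frac15(2,3)$, the variable $y$ must be eliminated by $F_3$, so $y\in a_4$. Change coordinates, rescale rows and columns, and add a multiple of $y$ times the first row and column to the fifth. We get $\msp=\msp_y$ and
\begin{equation}\label{eq:Pf20}
M\equiv\begin{pmatrix}
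0&y&s&t&u\\
&0&t&u&v\\
&&0&v&y\,\ell(z,s)\\
&&&0&q(z,s)+\lambda yt\\
&&&&0
\end{pmatrix}\pmod x .
\end{equation}
The cubic $sq$ cuts out the points of index $5$, so it has simple roots. Quasi-smoothness at $\msp$ gives $\lambda\ne0$, and $W=\mbC\,dx$ means that $\ell=0$.

On the chart $y=1$ of $H_x$, the equations $F_1$ and $F_3$ give $v=su-t^2$ and $\lambda t=-q-u^2+tv$. The remaining equation is $u(t-s^2)+st^2$, with tangent cone $u(u^2+q+\lambda s^2)$. If $q+\lambda s^2$ has rank $2$, this cubic has only nodes and the threshold is $1$. Otherwise we may write $q+\lambda s^2=z^2$. The weights $(5,5,3)$ on $(u,z,s)$ then give the initial form $u^3+uz^2+s^5$ and the threshold $13/15$.
\end{proof}

\section{Examples}\label{sec:ex}

In each family, the smaller values in Theorem \ref{mainthm}(3) require a nontrivial closed condition on the coefficients. So a general member has the largest value. We finish the proof by showing that the other values occur.

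The table gives a surface $S=(f_1=f_2=0)$ in the hyperplane $x=0$. The constants $\lambda$ and $\lambda'$ are general.
{\small
\[
\begin{array}{c|l|l|c}
\text{No.}&f_1&f_2&\lct(X)\\ \hline
31&st+uz+\lambda y^4&u^2+y(s-t)^2+ty^3+\lambda'y^5&7/8\\
31&st+uz+\lambda y^4&u^2+y(s-t)^2+\lambda'y^5&17/20\\
47&t^2+(u-y^2)s&u^2-y^4+z^3-2s^3+4tys&13/14\\
60&t^2-y^4+z^3&\text{general in \eqref{eq:60}}&11/6\\
60&t^2-y^4+z^3+\lambda us+syz&u^2+s^2z+2(sy-z^2)(t-y^2)&19/10\\
64&tz+s^2+\lambda y^6&u^2+t^2y+sy^5+\lambda'y^8&33/38\\
64&tz+s^2+\lambda y^6&u^2+t^2y+\lambda'y^8&27/32
\end{array}
\]}

In each row, $S$ is quasi-smooth away from the one point $\msp$ at which the threshold was computed.
\begin{itemize}
\item In Nos.~$31$ and $64$, Bertini's theorem handles the locus $y\ne0$. Along $y=0$, $df_2$ equals $(s-t)^2dy$ or $t^2dy$, and the Jacobian drops rank only at $\msp_z$.
\item In No.~$47$, $df_1$ vanishes on $S$ only at $\msp$. A relation $df_2=\theta\,df_1$ forces $z=0$ and $s\ne0$. With $s=1$ it gives $u=\theta/2$, $y=\theta t/2$ and $\theta t^2=2$. Its $dy$-component then reads $4t=0$, which is impossible.
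\item For the value $11/6$, $df_1$ vanishes on $S$ only at $\msp_s$. The other base points of the system of forms $f_2$ are the points of index $3$, where $S$ is quasi-smooth because $\beta\pm\gamma\ne0$.
\item For the value $19/10$, use $\tau=t-y^2$ in place of $t$. On $S$, $df_2$ vanishes only at $\msp$. By Bertini's theorem, a relation $df_1=\theta\,df_2$ requires $us=0$. Its $du$-component then gives $s=0$, and its $dy$-component gives $y\tau=0$. In either case the remaining equations force all coordinates to vanish.
\end{itemize}

At $\msp$, exactly one $df_j$ vanishes. Add to this $f_j$ the monomial $xz^3$ in Nos.~$31$ and $64$, the monomial $xy^3$ in No.~$47$, and $xs^2$ or $xy^4$ in the first or second row for No.~$60$. Then add general multiples of pure powers of $x$ to both equations. The resulting $3$-fold $X$ is quasi-smooth along $H_x=S$ by construction, and elsewhere by Bertini's theorem. Its threshold is the one listed.

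For the value $13/15$, take \eqref{eq:Pf20} with $\ell=0$, $q=z^2-s^2$ and $\lambda=1$. On the chart $y=1$, put $w=s^2-t$. Where $w\ne0$, the surface is $w^2z^2=w^3-t^5$, which is smooth. Where $w=0$, we have $s=t=z^2+u^2=0$, and only $\msp_y$ is singular. The curve $y=0$ consists of the smooth curve $z^2-1+t^5=0$ on the chart $s=1$ and the point $\msp_z$, at which the surface is quasi-smooth.

Now add $xy^2$ to $c_9$, and add general multiples of pure powers of $x$ to all entries. The resulting $X$ is quasi-smooth along $x=0$. On $x=1$ it is the preimage of a general translate of the cone over $\operatorname{Gr}(2,5)$, and it misses the vertex, so it is smooth there too. This completes the proof of Theorem \ref{mainthm}.

\end{document}
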